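\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\paragraph}[runin]{\normalfont\normalsize\itshape}{\theparagraph}{1em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sh}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Garbling Below One Ciphertext per Gate\\ by Multilinear Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garbled circuits are a basic tool of secure computation, and their main cost is their size. With a random oracle as the only source of hardness, security against $2^\lambda$ queries has cost $\Omega(\lambda)$ bits per gate ever since Yao's construction (1986). We show that $O(\lambda/\log\log\log\lambda)$ bits per gate suffice for layered circuits, in two settings. Our first scheme garbles any layered circuit in the privacy-free sense used for zero-knowledge proofs. Our second scheme has full simulation-based privacy, and reaches the same cost per copy when $\log\lambda$ copies of a layered circuit are garbled together. Against an unbounded adversary with $T$ queries, both have error at most $(T+1)2^{-\lambda}$. We write a batch of gates of large fan-in as nested matrix commutators, and evaluate them by a multilinear form of Pan's trilinear aggregation. Almost all the products are then common to many gates, so the amortized cost of a gate no longer grows with its fan-in.
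\end{abstract}

\section{Introduction}
A garbling scheme \cite{yao,bhr} lets one party encode a circuit so that another party can evaluate it on a single encoded input. The evaluator cannot forge a different output, and learns nothing beyond the true one. Yao's scheme needs only symmetric-key cryptography. It sends a constant number of ciphertexts per gate, each of $\lambda$ bits, where $2^\lambda$ is the work needed to break the scheme. Four decades of research have lowered the constant to $1.5$, and schemes that do asymptotically better at the same level of security rely on public-key structure. This raises the question of whether a random oracle alone can give $\lambda$-bit security with $o(\lambda)$ bits per gate. We give a positive answer for layered circuits, both for privacy-free garbling and for private garbling of a small batch.

\subsection{Previous Work}

\paragraph{Gate by Gate Schemes}
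Kolesnikov and Schneider \cite{freexor} made XOR gates free, by letting the two labels of every wire differ by one global offset. The half gates of Zahur et al.\ \cite{halfgates} cost $2\lambda$ bits per AND gate. Rosulek and Roy \cite{threehalves} cut each label into two slices and reached $1.5\lambda+5$ bits. Jawurek et al.\ \cite{jko} built zero-knowledge proofs from garbled circuits. There the evaluator knows every wire value, and only unforgeability matters. Frederiksen et al.\ \cite{fno} named this setting \emph{privacy-free}. It costs $\lambda$ bits per AND gate \cite{halfgates}, and needs no ciphertexts when the circuit is a formula \cite{kondipatra}.

\paragraph{Lower Bounds}
For a single AND gate with free XOR, $1.5\lambda$ bits are necessary in several models \cite{baekkim,xhx,jrr}. The model of Januzelli et al.\ \cite{jrr} puts no restriction on the garbler. One ciphertext is necessary for a privacy-free AND gate in the linear model of \cite{halfgates}. These bounds leave open the cost of garbling many gates together.

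\paragraph{Larger Gates}
Heath and Kolesnikov \cite{onehot} introduced one-hot encodings of short words, which Heath \cite{heath} applied to arithmetic circuits. Heath et al.\ \cite{logrow} garble a table with $n$ inputs and $m$ outputs in $(n-1)\lambda+nm\lambda+2^nm$ bits. These methods pay about one ciphertext per input of each table. They save much on circuits that split into pieces with few inputs. A layered circuit with expanding wiring has no such pieces.

\paragraph{Separating the Security Parameters}
The closest result to ours is by Li and Song \cite{lisong}. Error $2^{-\kappa}$ against $T$ queries ordinarily requires $\lambda=\log T+\kappa$. For a circuit with $s$ gates and depth $h$, they obtain size $O(s\log T+h\kappa^2\log T)$ from a programmable random oracle. This removes $\kappa$ from the cost per gate, and leaves the term $\log T$. For $T=2^{\Omega(\lambda)}$ their bound is still of order $\lambda$ per gate.

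\paragraph{Public-Key Structure}
Couteau et al.\ \cite{chhk} obtain $o(\lambda)$ bits per gate using generic groups. Lattice and group assumptions give one bit per gate \cite{bitgc,ill}, and less than one bit for layered circuits \cite{ill,mors}. The usual way to exploit layers, which we also follow, is to keep one layer out of many and merge the others into large gates \cite{bgi,couteau}.

\paragraph{Aggregation and Amortization}
Winograd's inner product algorithm \cite{winograd} and Pan's trilinear aggregation \cite{pan78,pan80} get several wanted products from one multiplication. The unwanted products each miss an index, and so can be removed in bulk. We combine this with the use of commutators to multiply, as in \cite{barrington,benorcleve}. Cutting a long secret into exponentially many pieces to reach a constant rate has precedents in amortized branching programs \cite{potechin} and in conditional disclosure of secrets \cite{applebaumarkis}.

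\subsection{Our Contribution}
\begin{table}[t]
\centering
\begin{tabular}{|l||l|l|l|}
\hline
Security & Scheme & Circuits & Bits per gate\\
\hline\hline
Privacy-free & \cite{halfgates} & all & $\lambda$\\
 & \textbf{Theorem \ref{thm:pf}} & layered & $O(\lambda/\log\log\log\lambda)$\\
\hline
Private & \cite{halfgates} & all & $2\lambda$\\
 & \cite{threehalves} & all & $1.5\lambda+5$\\
 & \cite{lisong} & all & $O(\log T)$\\
 & \textbf{Theorem \ref{thm:private}} & layered, $\log\lambda$ copies & $O(\lambda/\log\log\log\lambda)$\\
\hline
\end{tabular}
\caption{Size of garbled circuits in the random oracle model, for error about $2^{-\kappa}$ against $T$ queries, where $\lambda=\log T+\kappa$. Additive terms in the depth and in the numbers of inputs and outputs are omitted. The last row is the cost per copy. XOR gates are free in \cite{halfgates,threehalves}, whereas our bounds count all gates.}
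\label{tab:compare}
\end{table}

We give two garbling schemes for layered circuits (see Table \ref{tab:compare}). For a circuit with $n$ inputs, $m$ outputs and $s$ gates, both have size
\[
O\left(\lambda(n+m)+\frac{\lambda s}{\log\log\log\lambda}\right).
\]
The first scheme (Theorem \ref{thm:pf}) is privacy-free and garbles a single circuit. The second (Theorem \ref{thm:private}) is private, and the bound is the size per copy when at least $\log\lambda$ copies with independent inputs are garbled together. The wiring, width and depth are arbitrary. The error against $T$ queries is at most $(T+1)2^{-\lambda}$, so the saving does not come from weaker keys, and the oracle is not programmed. When $\kappa=O(\log T)$, the cost is $o(\log T)$ bits per gate. To our knowledge, no earlier random oracle scheme achieves this in either setting.

Both schemes rest on a batch of gates of slowly growing fan-in $k$. In the privacy-free setting, each gate of the batch costs $1+o(1)$ ciphertexts, whatever function it computes. This is the price of a single AND gate. In the private setting each costs at most four. Since one such gate spans $\log k$ layers, we gain a factor of order $\log k$.

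The results are asymptotic and bring no saving at practical values of $\lambda$. We do not obtain $o(\lambda)$ bits per gate for a single private copy, or for circuits that are not layered.

\subsection{Organization}
In Section \ref{sec:prelim} we define the model and recall the known operations on labels. Section \ref{sec:pf} proves the commutator identity and derives the privacy-free scheme. Section \ref{sec:private} adds privacy. Section \ref{sec:discussion} discusses what remains open. The security proof is common to both schemes and appears in Appendix \ref{app:security}.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are to base $2$, and $\delta_{u,v}$ is the Kronecker delta. All matrices are over $\F_2$.

\subsection{Garbling Layered Circuits}
\begin{definition}
A \emph{layered circuit of fan-in $k$} has its wires partitioned into layers $V_0,\dots,V_h$. The inputs are $V_0$ and the outputs are $V_h$. For $i>0$, each wire of $V_i$ is a \emph{gate}, that is, an arbitrary Boolean function of $k$ wires of $V_{i-1}$, not necessarily distinct. The fan-in is $2$ unless stated otherwise.
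\end{definition}

\begin{claim}[cf.\ \cite{bgi,couteau}]
\label{claim:cut}
Let $k\geq2$ be a power of two. A layered circuit with $n$ inputs, $m$ outputs and $s$ gates is equivalent to a layered circuit of fan-in $k$ with at most $n+m+s/\log k$ wires.
\end{claim}
\begin{proof}
Sort the layers $V_1,\dots,V_{h-1}$ into classes by their index modulo $\log k$. Some class has at most $s/\log k$ wires. Keep this class, $V_0$ and $V_h$. Consecutive kept layers are at most $\log k$ apart, so a kept gate depends on at most $k$ wires of the previous kept layer.
\end{proof}

\begin{definition}[cf.\ \cite{bhr}]
A \emph{garbling scheme} is a pair of polynomial time algorithms with access to a random oracle $H$. The \emph{garbler} maps $1^\lambda$ and a circuit $C$ to a string $F$, and to two \emph{tokens} for each input and output wire, one per truth value. The \emph{evaluator} receives $C$, $F$ and the list $X$ of tokens of an input $z$. It always returns $C(z)$ and the tokens of $C(z)$. The \emph{size} of the scheme is the length of $F$.
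\end{definition}

\begin{definition}
\label{def:security}
Fix any $C$ and $z$, and consider an unbounded adversary that receives $(F,X)$ and makes $T$ queries to $H$.
\begin{enumerate}
\itemsep0em
\item The scheme is \emph{authentic} if, with probability at most $(T+1)2^{-\lambda}$, the adversary names an output wire and returns the token of the value that this wire does not take.
\item The scheme is \emph{private} if a polynomial time simulator, given $C$, $C(z)$ and access to $H$, produces a pair that the adversary tells apart from $(F,X)$ with advantage at most $T2^{-\lambda}$.
\end{enumerate}
A \emph{privacy-free} scheme is one that is only required to be authentic.
\end{definition}

\begin{definition}
\label{def:parameters}
Throughout, $k$ is the largest power of two with $2^{5k(k+1)}\le\frac12\log\lambda$, and $\lambda$ is large enough that $k\ge2$. We set
\[
q=32^k,\qquad r=q^{k+1},\qquad d=2^r,\qquad p=\lceil\lambda/d\rceil .
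\]
A \emph{ciphertext} is $dp$ bits. The oracle returns $dp$ bits, which we truncate when fewer are needed.
\end{definition}

Thus $r\le\frac12\log\lambda$, $d\le\sqrt\lambda$, and $\lambda\le dp\le\lambda+\sqrt\lambda$. Also $k=\Theta(\sqrt{\log\log\lambda})$, so $\log k=\frac12\log\log\log\lambda-O(1)$.

\subsection{Sharings and Switches}
The garbler draws a uniform \emph{offset} $\Delta\in\F_2^{d\times p}$. Each wire carries a \emph{visible value}, known to the evaluator but not to the garbler. It is the true value in Section \ref{sec:pf} and a masked value in Section \ref{sec:private}. We write $x$ for the list of visible values.

\begin{definition}
Let $P(x)$ be an $\ell\times d$ matrix depending on $x$. A \emph{sharing} $\sh P$ is a matrix $Z\in\F_2^{\ell\times p}$ known to the garbler, such that the evaluator obtains $Z+P(x)\Delta$. A \emph{label} of a bit $f(x)$ is a sharing of $f(x)I_d$. A \emph{one-hot} of a function $\pi(x)$ with values in a finite set is a list of labels of the bits $\delta_{\pi(x),u}$, one for each $u$ in that set.
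\end{definition}

A label is the usual pair $Z,Z+\Delta$ of \cite{freexor}. The garbler draws $Z$ uniformly and independently for each input wire. The token for visible value $v$ is $(v,Z+v\Delta)$.

\begin{fact}
\label{fact:free}
Sharings can be added, multiplied on the left by a public constant matrix, split into rows, and stacked, all without communication. A constant $P$ is also shared for free: the garbler takes $Z=P\Delta$ and the evaluator takes $0$.
\end{fact}

The next operation, which we call a \emph{switch}, is from one-hot garbling \cite{onehot,heath}. When $\pi$ is a bit, it is the half gate of \cite{halfgates}.

\begin{claim}
\label{claim:switch}
Suppose that the parties have a one-hot of $\pi$ and that the evaluator knows $\pi(x)$. Let the garbler hold $Y\in\F_2^{\ell\times p}$, where $\ell\le d$. After a message of $\ell p$ bits, the garbler knows matrices $R_u$ such that the evaluator knows $R_u+\delta_{\pi(x),u}Y$ for all $u$.
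\end{claim}
\begin{proof}
Let $Z_u$ be the garbler's part of the label of $\delta_{\pi(x),u}$, and let $t$ be a counter value not used before. The garbler sets $R_u=H(t,u,Z_u)$ and sends $Y+\sum_uR_u$. For $u\ne\pi(x)$ the evaluator holds $Z_u$, and so computes $R_u$. Adding these to the message gives $R_{\pi(x)}+Y$.
\end{proof}

\begin{corollary}
\label{cor:multiply}
Given such a one-hot and a sharing $\sh P$ with $\ell\le d$ rows, one message of $\ell p$ bits yields $\sh{A(\pi)P}$ for all public matrix-valued functions $A$ at once.
\end{corollary}
\begin{proof}
Let $Y$ be the garbler's part of $\sh P$. The evaluator adds $\delta_{\pi(x),u}(Y+P(x)\Delta)$ to its $u$-th output, which gives $\sh{\delta_{\pi,u}P}$. Now use $A(\pi)P=\sum_uA(u)\delta_{\pi,u}P$ and Fact \ref{fact:free}.
\end{proof}

\begin{corollary}[\cite{onehot,heath}]
\label{cor:onehot}
From labels of $\ell\le r$ visible bits, a one-hot of the word that they form costs $\ell-1$ ciphertexts.
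\end{corollary}
\begin{proof}
A label of a bit $f$ gives a label of $1+f$ for free, hence a one-hot of $f$. Given a one-hot of a prefix $\pi$ and a label of the next bit $f$, Corollary \ref{cor:multiply} gives labels of all $\delta_{\pi,u}f$ for one ciphertext. Labels of $\delta_{\pi,u}(1+f)$ follow by addition.
\end{proof}

\begin{corollary}
\label{cor:diagonal}
Let $U(x)$ be a $d\times d$ diagonal matrix whose entries are public linear forms in labelled visible bits. Passing from $\sh P$ to $\sh{UP}$ costs one ciphertext. We call this a \emph{diagonal step}.
\end{corollary}
\begin{proof}
Each diagonal entry has a label, and so a one-hot, for free. Apply Corollary \ref{cor:multiply} to each of the $d$ rows of $\sh P$, at $p$ bits per row.
\end{proof}

The messages in a diagonal step are short, but each oracle query still contains a whole label. This is why the step loses no security.

\subsection{Aggregation}
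\begin{definition}
Let $G=\{1,\dots,q\}^{k+1}$, a grid of $r$ points $b=(b_0,\dots,b_k)$. A \emph{$j$-line} is a set of $q$ points that agree outside coordinate $j$. For each $j$ there are $q^k$ of them.
\end{definition}

Suppose that at each point $b$ we want a sum of $k$ products $U_{j,b_j}P_{j,b}$, where $P_{j,b}$ is constant on $j$-lines. The following identity, in the manner of \cite{winograd,pan78,pan80}, replaces these $kr$ products by $r+kq^k$ products.

\begin{fact}
\label{fact:aggregate}
In characteristic two,
\begin{equation}
\label{eq:aggregate}
\sum_{j=1}^kU_{j,b_j}P_{j,b}
=\Big(\sum_{i=1}^kU_{i,b_i}\Big)\Big(\sum_{j=1}^kP_{j,b}\Big)
+\sum_{j=1}^k\Big(\sum_{\substack{1\le i\le k\\ i\ne j}}U_{i,b_i}\Big)P_{j,b}.
\end{equation}
We call the first term on the right the \emph{aggregate}, and the other $k$ terms the \emph{corrections}. The $j$-th correction is constant on $j$-lines.
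\end{fact}

\section{A Privacy-Free Scheme for Every Layered Circuit}
\label{sec:pf}
In this section we garble $r$ gates of fan-in $k$ with $(1+o(1))r$ ciphertexts. We first bring the gates to the form of Fact \ref{fact:aggregate}, and then count the products.

Index the gates by $a\in G$. Gate $a$ applies a public function $g_a$ to labelled visible bits $x_a=(x_{a,1},\dots,x_{a,k})$. No relation between the inputs of different gates is assumed. Write
\[
g_a(x_a)=\sum_{S\subseteq\{1,\dots,k\}}\gamma_{a,S}\prod_{j\in S}x_{a,j},\qquad\gamma_{a,S}\in\F_2 .
\]
Since $d=2^r$, we may index the rows and columns of $d\times d$ matrices by vectors $w\in\F_2^G$. Let $e_a$ be the unit vectors of $\F_2^G$.

\begin{definition}
Let $E_a$ be the permutation matrix with ones in the positions $(w,w+e_a)$, so that $E_a^2=I_d$. For $1\le j\le k$ and $1\le c\le q$, let $U_{j,c}$ be the diagonal matrix with entries
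\[
(U_{j,c})_{w,w}=\sum_{a\in G:\ a_j=c}w_a\,x_{a,j}.
\]
\end{definition}

\begin{claim}
\label{claim:commutator}
$U_{j,c}E_a+E_aU_{j,c}=\delta_{a_j,c}\,x_{a,j}E_a$.
\end{claim}
\begin{proof}
Both sides vanish outside the positions $(w,w+e_a)$. There the left side is the sum of the diagonal entries of $U_{j,c}$ at $w$ and at $w+e_a$. These entries are linear in $w$, so their sum is the entry at $e_a$, which is $\delta_{a_j,c}x_{a,j}$.
\end{proof}

One commutator therefore multiplies by an input bit and also tests one coordinate of $a$. Nesting commutators builds a monomial and singles out a gate at the same time.

\begin{definition}
For $b\in G$ and $S\subseteq\{1,\dots,k\}$, let
\[
D_{S,b}=\prod_{j\in S}U_{j,b_j},\qquad
M_{S,b}=\sum_{\substack{a\in G:\ a_j=b_j\text{ for all}\\ j\in\{0,\dots,k\}\setminus S}}\gamma_{a,S}E_a .
\]
\end{definition}

Note that $D_{S,b}$ does not depend on $b_0$. The matrix $M_{S,b}$ is a public constant, and does not depend on $b_j$ for $j\in S$.

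\begin{lemma}
\label{lemma:identity}
For every $b\in G$,
\begin{equation}
\label{eq:identity}
g_b(x_b)E_b=\sum_{S\subseteq\{1,\dots,k\}}\ \sum_{J\subseteq S}D_{J,b}\,M_{S,b}\,D_{S\setminus J,b}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $S$, and apply to $M_{S,b}$ the maps $M\mapsto U_{j,b_j}M+MU_{j,b_j}$, one for each $j\in S$. Diagonal matrices commute, so the result is the inner sum in Equation (\ref{eq:identity}). By Claim \ref{claim:commutator}, these maps multiply each $E_a$ by $\prod_{j\in S}\delta_{a_j,b_j}x_{a,j}$. Every $a$ that occurs in $M_{S,b}$ agrees with $b$ outside $S$, so only $a=b$ survives. The inner sum is thus $\gamma_{b,S}\prod_{j\in S}x_{b,j}\,E_b$. Summing over $S$ gives the lemma.
\end{proof}

\begin{example}
Take $k=2$ and let all gates be AND gates. Write $U=U_{1,b_1}$, $U'=U_{2,b_2}$ and $M=\sum_{a:\,a_0=b_0}E_a$. Then
\[
x_{b,1}x_{b,2}E_b=M\,(UU')+U\,(U'M+MU')+U'\,(MU).
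\]
The three expressions in parentheses do not depend on $b_0$, $b_1$ and $b_2$, respectively. Each of them serves $q$ gates.
\end{example}

In general, we group the terms of Equation (\ref{eq:identity}) by the least element of $J$.

\begin{corollary}
\label{cor:grouped}
For $b\in G$ and $1\le j\le k$, let
\[
P_{0,b}=\sum_SM_{S,b}D_{S,b},\qquad
P_{j,b}=\sum_S\ \sum_{\substack{\emptyset\ne J\subseteq S\\ \min J=j}}D_{J\setminus\{j\},b}\,M_{S,b}\,D_{S\setminus J,b}.
\]
Then $P_{j,b}$ is constant on $j$-lines for $1\le j\le k$, and
\begin{equation}
\label{eq:grouped}
g_b(x_b)I_d=E_b\Big(P_{0,b}+\sum_{j=1}^kU_{j,b_j}P_{j,b}\Big).
\end{equation}
\end{corollary}
\begin{proof}
Equation (\ref{eq:grouped}) is Equation (\ref{eq:identity}) multiplied by $E_b$. In a term of $P_{j,b}$, the index $j$ lies in $S$, but neither in $J\setminus\{j\}$ nor in $S\setminus J$. Hence none of the three factors depends on $b_j$.
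\end{proof}

\begin{claim}
\label{claim:common}
The sharings $\sh{P_{j,b}}$, for all $0\le j\le k$ and $b\in G$, cost at most $(9/32)^kr-kq^k$ ciphertexts in total.
\end{claim}
\begin{proof}
There are at most $2^kq^k$ products $D_{S,b}$. The empty product is constant, and each of the others follows from a shorter one by a diagonal step. Once they are shared, the $\sh{P_{0,b}}$ are free.

For $j\ge1$ we compute $\sh{P_{j,b}}$ once per $j$-line. It has at most $3^k$ terms, one for each pair $J\subseteq S$. A term is obtained from $\sh{D_{S\setminus J,b}}$ by a free multiplication by $M_{S,b}$, followed by at most $k-1$ diagonal steps. The total is at most $(2^k+k(k-1)3^k)q^k$ ciphertexts. Since $k\le(3/2)^k$,
\[
2^k+k(k-1)3^k+k\le2^k+k^23^k\le2^k+7^k\le9^k .
\]
Finally, $9^kq^k=(9/32)^kr$.
\end{proof}

\begin{lemma}
\label{lemma:batch}
Given labels of the inputs of any $r$ public gates of fan-in $k$, labels of their outputs cost at most $\left(1+(9/32)^k\right)r$ ciphertexts.
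\end{lemma}
\begin{proof}
Apply Claim \ref{claim:common}, and evaluate the sum in Equation (\ref{eq:grouped}) by Equation (\ref{eq:aggregate}). A sum of matrices $U_{i,b_i}$ is again diagonal with linear entries. So each of the $r$ aggregates and each of the $kq^k$ corrections is one diagonal step. The additions and the multiplication by $E_b$ are free.
\end{proof}

\begin{theorem}
\label{thm:pf}
In the random oracle model there is a privacy-free garbling scheme for layered circuits whose size, for $n$ inputs, $m$ outputs and $s$ gates, is at most
\[
4dp\left(n+m+\frac{s}{\log k}\right)=O\left(\lambda(n+m)+\frac{\lambda s}{\log\log\log\lambda}\right).
\]
\end{theorem}
\begin{proof}
Pass to the circuit of fan-in $k$ from Claim \ref{claim:cut}, and let $n_0,n_1,\dots$ be the sizes of its layers. The visible values are the true values, which the evaluator computes from the input. We label the layers in order.

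If $n_{i-1}\ge r$, we split layer $i$ into $\lceil n_i/r\rceil$ batches, filling the last one with repeated gates. By Lemma \ref{lemma:batch} this costs at most $2(n_i+r)\le2(n_i+n_{i-1})$ ciphertexts. If $n_{i-1}<r$, we build a one-hot of all of layer $i-1$, for fewer than $n_{i-1}$ ciphertexts. Every output of the circuit is a function of this layer, so its label is a sum of labels in the one-hot, and we stop. In all, each wire is charged at most four ciphertexts.

All matrix dimensions and one-hot lengths are at most $\lambda$, so both parties run in polynomial time. Authenticity is Lemma \ref{lemma:security}.
\end{proof}

\section{A Private Scheme for Batches of a Layered Circuit}
\label{sec:private}
For privacy we mask each wire with a random bit. A gate then becomes a function of the visible values that must be kept from the evaluator. Lemma \ref{lemma:batch} does not apply to it, because the matrices $M_{S,b}$ are public. We proceed in two steps. First we use public gates to compute a one-hot of the $k$ inputs of every gate. Then we apply the secret function to that one-hot.

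The first step has $2^k$ outputs per gate, so we cannot afford an aggregate for each. We avoid the aggregates by letting the grid $G$ index $r$ copies of the same gate.

\begin{lemma}
\label{lemma:aligned}
Suppose that for each $1\le j\le k$ the parties have a one-hot of the word $\pi_j=(x_{a,j})_{a\in G}$. Then one-hots of all the tuples $x_a=(x_{a,1},\dots,x_{a,k})$, $a\in G$, cost at most $r$ ciphertexts in total.
\end{lemma}
\begin{proof}
Labels of the bits $x_{a,j}$ are sums of labels in the given one-hots. Fix $u\in\F_2^k$, let $g_a(x_a)=\delta_{x_a,u}$ for all $a$, and apply Claim \ref{claim:common}. The matrices $U_{j,1},\dots,U_{j,q}$ are functions of $\pi_j$ alone, and $P_{j,b}$ is constant on $j$-lines. Hence, by Corollary \ref{cor:multiply}, one ciphertext gives $\sh{U_{j,b_j}P_{j,b}}$ for all the points $b$ of a $j$-line. After $kq^k$ such ciphertexts, Equation (\ref{eq:grouped}) gives labels of all the bits $\delta_{x_b,u}$. The cost is at most $(9/32)^kr$ for each $u$, and so at most $(18/32)^kr\le r$ for all $u$ together.
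\end{proof}

For the second step, identify $\F_2^k$ with the field $K=\F_{2^k}$. Since $k$ divides $d$, we may regard strings of $dp$ bits as vectors over $K$. The evaluator will be told how to combine its labels, through encrypted coefficients that are randomized to hide the function. Randomized instructions of this kind were used for two-input gates in \cite{kks,threehalves}.

\begin{definition}
\label{def:table}
Suppose that the parties have a one-hot of a visible value $y\in K$, in which the garbler holds $Z_u$ and the evaluator holds $L_u=Z_u+\delta_{y,u}\Delta$. A \emph{hidden table} for a function $g:K\to\F_2$ is garbled as follows.
\begin{enumerate}
\itemsep0em
\item Draw a uniform function $\varphi:K\to K$.
\item Perform a switch (Claim \ref{claim:switch}) on $Y=\sum_u\varphi(u)Z_u$, obtaining strings $R_u$.
\item With a new counter value $t$, send for each $v\in K$ the \emph{row} $\rho_v+H(t,v,Z_v+\Delta)$. Here $\rho_v$ is the list of the $2^k$ field elements
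\[
\rho_v(u)=g(u)+(u+v)\varphi(u),\qquad u\in K.
\]
\end{enumerate}
\end{definition}

\begin{claim}
\label{claim:table}
A hidden table costs at most two ciphertexts. It yields a label of $g(y)$ and makes $g(y)$ visible. For every fixed $g$ and $y$, the entries $\rho_y(u)$ with $u\ne y$ are uniform and independent.
\end{claim}
\begin{proof}
The switch is one ciphertext, and the rows have $k4^k\le r\le dp$ bits in total. Since $L_y=Z_y+\Delta$, the evaluator can decrypt $\rho_y$, and reads off $\rho_y(y)=g(y)$. It then computes
\begin{align*}
\sum_u\rho_y(u)L_u+\sum_uu\,(R_u+\delta_{y,u}Y)
&=\sum_u\big(g(u)+u\varphi(u)\big)Z_u+yY+g(y)\Delta+\sum_uuR_u+yY\\
&=Z+g(y)\Delta,
\end{align*}
where $Z=\sum_u(g(u)+u\varphi(u))Z_u+\sum_uuR_u$ is known to the garbler. The last statement holds because $u+y\ne0$ for $u\ne y$.
\end{proof}

\begin{theorem}
\label{thm:private}
In the random oracle model there is a private and authentic garbling scheme for $N\ge\log\lambda$ disjoint copies of a layered circuit whose size, for $n$ inputs, $m$ outputs and $s$ gates in each copy, is
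\[
N\cdot O\left(\lambda(n+m)+\frac{\lambda s}{\log\log\log\lambda}\right).
\]
\end{theorem}
\begin{proof}
Pass to the circuit of fan-in $k$ from Claim \ref{claim:cut}, and first consider $r$ copies, indexed by $G$. The garbler draws an independent uniform mask bit for each wire in each copy. The visible value is the true value plus the mask. The $r$ visible values of one wire form its \emph{word}.

We go through the wires in order, and build a one-hot of each word from the labels of its bits. By Corollary \ref{cor:onehot}, this costs fewer than $r$ ciphertexts per wire. For an input wire, the labels come from the tokens. For a gate $f$, we already have one-hots of its $k$ input words, so Lemma \ref{lemma:aligned} gives a one-hot of $x_a$ in every copy $a$, for $r$ ciphertexts. Let $\alpha_a\in\F_2^k$ and $\beta_a\in\F_2$ be the input masks and the output mask of the gate in copy $a$. We apply a hidden table for
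\[
u\mapsto f(u+\alpha_a)+\beta_a .
\]
By Claim \ref{claim:table}, this gives the visible output values and their labels for $2r$ ciphertexts. At the end the garbler sends the masks of the output wires.

Each wire costs at most $4r$ ciphertexts, so the size per copy is at most $4dp(n+m+s/\log k)+m$. For general $N\ge\log\lambda\ge r$, we use groups of $r$ copies with one common offset. We fill the last group with copies on the all-zero input, and put their input tokens in $F$. This changes the bound by a constant factor. The running time is polynomial as before. Privacy and authenticity are Lemma \ref{lemma:security}.
\end{proof}

\section{Discussion}
\label{sec:discussion}
Theorems \ref{thm:pf} and \ref{thm:private} show that the known costs of a single garbled gate do not add up over a layered circuit, even when a random oracle is the only available tool. This is consistent with the lower bounds of \cite{halfgates,baekkim,xhx,jrr}. We still pay a constant number of ciphertexts for every wire that we keep, and the other wires never receive labels.

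The size of the gain comes from three logarithms. A label has room for the $2^r$ rows only if $r\le\log\lambda$. A grid with $k+1$ axes needs $r$ to be at least exponential in $k$. Finally, fan-in $k$ spans only $\log k$ layers. We did not optimize constants, and with Definition \ref{def:parameters} even $k=2$ needs $\log\lambda\ge2^{31}$.

\paragraph{Future Work}
The main remaining question is privacy for a single copy. Lemma \ref{lemma:batch} handles arbitrary wiring, but needs public gates. Lemma \ref{lemma:aligned} leads to secret gates, but needs the inputs of a batch to lie in a few words. A construction with both features would answer the question.

Layers are what lets Claim \ref{claim:cut} discard most wires. For general circuits, one may have to make the retained wires themselves cheaper than a ciphertext.

When $\kappa$ is much larger than $\log T$, the scheme of Li and Song \cite{lisong} has a lower cost per gate than ours. It would be interesting to combine the two, and reach $o(\log T)$ bits per gate for all $\kappa$.

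\appendix
\section{Security of the Two Schemes}
\label{app:security}
Fix the circuit $C$ and the input $z$. For Theorem \ref{thm:private}, $C$ stands for all the copies together. Apart from the output masks, the string $F$ consists of switch messages and rows of hidden tables. We treat the tokens of any filler copies as part of $X$.

Each oracle query of the garbler has the form $(t,u,\cdot)$, and no pair $(t,u)$ occurs twice. The pair refers to one label in a one-hot. Let $L_{t,u}$ be the evaluator's part of that label.

\begin{definition}
A query of the garbler is \emph{open} if it belongs to a switch and $u\ne\pi(x)$, or to the row of a hidden table with index $u=y$. All its other queries are \emph{closed}. The \emph{transcript} $\tau$ consists of the visible values, $X$, $F$, and the answers to the open queries.
\end{definition}

By Claim \ref{claim:switch} and Definition \ref{def:table}, an open query is $(t,u,L_{t,u})$ and a closed query is $(t,u,L_{t,u}+\Delta)$. The evaluator makes exactly the open queries. So each $L_{t,u}$ can be computed from $C$ and the earlier part of $\tau$.

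\begin{claim}
\label{claim:transcript}
Conditioned on any value of $\Delta$, the transcript has the following distribution.
\begin{enumerate}
\itemsep0em
\item In the privacy-free scheme, the visible values are the true values. In the private scheme they are uniform and independent, and each output mask is the visible value plus the corresponding bit of $C(z)$.
\item The evaluator's input labels, the open answers, the switch messages, and the rows with index $v\ne y$ are uniform, and independent of each other and of the visible values.
\item The row with index $y$ is its open answer plus a list $\rho$. The entry $\rho(y)$ is the visible output of the table, and the other entries are fresh uniform elements of $K$.
\end{enumerate}
\end{claim}
\begin{proof}
The first item holds because the masks are uniform and independent. Now condition on the masks as well. This fixes the visible values, the functions in the tables, and which queries are open. The evaluator's input labels are shifts of independent uniform strings, and so are uniform and independent.

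Go through the steps in order, counting a hidden table as one step. At each step, condition on all earlier coins and oracle answers. The answers in the current step are uniform and independent, since their pairs $(t,u)$ are new. A switch has exactly one closed answer, and it is a summand of the message. The message is therefore uniform, whatever $Y$ and the open answers are. In the same way, each row with $v\ne y$ has its own closed answer as a summand. In a hidden table, these messages and the open answers are thus jointly uniform and independent of $\varphi$. The third item then follows from Claim \ref{claim:table}.

So each step adds to $\tau$ a part with the stated distribution, regardless of the past.
\end{proof}

\begin{lemma}
\label{lemma:security}
Both schemes are authentic, and the scheme of Theorem \ref{thm:private} is private.
\end{lemma}
\begin{proof}
Let $H'$ be obtained from $H$ by drawing new uniform answers to the closed queries. Condition on all the garbler's coins and on the answers it received. Then $H'$ agrees with $\tau$ on the open queries and is uniform everywhere else. The open queries are determined by $\tau$. With Claim \ref{claim:transcript}, this shows that the pair $(\tau,H')$ is independent of $\Delta$.

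Run the adversary on $(F,X)$ with the oracle $H'$. Its queries and its output are independent of $\Delta$, even given $\tau$. A query $(t,u,L)$ can be closed only if $\Delta=L+L_{t,u}$, which has probability $2^{-dp}\le2^{-\lambda}$. The oracles $H$ and $H'$ agree outside the closed queries. Hence the runs with $H$ and with $H'$ are identical, except with probability at most $T2^{-\lambda}$.

A forged token contains $L+\Delta$, where $L$ is the evaluator's label on the named output wire and is determined by $\tau$. In the run with $H'$, the adversary returns this string with probability at most $2^{-\lambda}$. So in the real run it succeeds with probability at most $(T+1)2^{-\lambda}$.

In the private scheme, the distribution in Claim \ref{claim:transcript} depends only on $C$ and $C(z)$. The simulator samples it step by step. It computes each $L_{t,u}$ as the evaluator would, and takes the open answers from its own oracle. These answers are uniform and independent, because the pairs $(t,u)$ are distinct. The simulator's output and its oracle are therefore jointly distributed exactly as $(F,X,H')$. The distinguishing advantage is at most $T2^{-\lambda}$.
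\end{proof}

\end{document}
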